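\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Xr}{\mathscr{X}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\jf}{\mathfrak{j}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\sEnd}{\mathcal{E}nd\,}
\DeclareMathOperator{\Hom}{Hom}
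\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Square matrices of moving planes]{Square matrices of moving planes of optimal size for rational surfaces with arbitrary base points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14Q10, 14J60, 14J26, 13D02}
\keywords{Implicitization, moving planes, base points, coefficient module, Ulrich sheaf}

\begin{abstract}
Chen and Wang implicitize rational surfaces with arbitrary base points by linear and quadratic syzygies with coefficients in an ideal. Their matrix is square under additional hypotheses. We show in characteristic zero that, if the ideal is replaced by a module, one always gets a square matrix of linear syzygies whose determinant is a power of the implicit equation and whose size is $O(\gamma^2)$, where $\gamma$ is the degree of the parametrization. For triangular and tensor product surfaces the size is at most $(2+o(1))\gamma^2$. For triangular surfaces of degree $\gamma\geqslant38$ it is at most $2\gamma^2$, and every such surface without base points needs this size. Nothing is assumed on the multiplicities, the local structure or the position of the base points.
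\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
To implicitize a rational surface is to pass from a parametrization to an equation. The most convenient answer is a single determinant. Classical resultants give one when there are no base points, and vanish identically otherwise. Sederberg and Chen \cite{SC95} proposed to build the matrix from syzygies of the parametrization, called moving planes and moving quadrics. In their experiments base points did not make the matrices larger.

\medskip
Let $k$ be an algebraically closed field of characteristic zero, let $\Xr$ be a projective toric surface with Cox ring $R$, and put $S=k[x_0,\dots,x_3]$. Consider a generically finite rational map
$$\phi=(f_0:f_1:f_2:f_3):\Xr\dashrightarrow\PP^3,\qquad f_i\in R_\gamma,$$
such that $I=(f_0,\dots,f_3)$ has a finite zero set $V(I)$. Let $\Sr=V(H)$ be the closure of the image. We write $\gamma^2$ for the self-intersection number of $\gamma$ and set
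$$d=\deg(\phi)\deg(H),\qquad e=\gamma^2-d .$$
Thus $e$ is the total multiplicity of the base points. For triangular surfaces, $\Xr=\PP^2$, we put $\kappa=\gamma$. For tensor product surfaces, $\Xr=\PP^1\times\PP^1$, we have $\gamma^2=2\gamma_1\gamma_2$ and put $\kappa=\min(\gamma_1,\gamma_2)$.

A \emph{coefficient module of rank $r$} is a saturated graded submodule $J\subset R^r$ of rank $r$ whose sheaf is reflexive outside $V(I)$. A \emph{moving plane with coefficients in $J_\mu$} is an expression $\sum g_ix_i$ with $g_i\in J_\mu$ and $\sum g_if_i=0$. If $b_1,\dots,b_q$ is a basis of $J_\mu$ and $L_1,\dots,L_l$ is a basis of these moving planes, the \emph{linear matrix} $\MM_\mu$ is defined by
$$(b_1\ \cdots\ b_q)\,\MM_\mu=(L_1\ \cdots\ L_l).$$
We call $\MM_\mu$ a \emph{square representation of rank $r$} if it is square and $\det\MM_\mu=H^{r\deg(\phi)}$ up to a nonzero scalar. Its size is then $rd$, and it is singular exactly at the points of $\Sr\subset\PP^3$.

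\medskip
The method of moving surfaces was justified in \cite{CGZ00} without base points and in \cite{BCD03} for local complete intersection base points, in both cases under conditions on syzygies of low degree. Rectangular matrices were studied in \cite{BJ03,Bot11,BC21}. Chen and Wang \cite[Theorem 1.1]{CW26} removed all restrictions on the base points of a surface. They construct a coefficient ideal $J$, which is a coefficient module of rank one, and a matrix of linear and quadratic syzygies whose maximal minors have greatest common divisor $H^{\deg(\phi)}$. They prove that it is square if $R_{\mu-\gamma}=0$ and three general combinations of the $f_i$ have no syzygy with coefficients in $J_\mu$. They leave open how to choose $J$ so that this holds.

Square linear matrices correspond to Ulrich sheaves \cite{Bea00,ES03}. Ulrich bundles of rank two are known on the plane \cite{ES03}, on rational surfaces with an anticanonical pencil under a condition on the polarization \cite{Kim16}, on non-special rational surfaces \cite{Cas17}, and for sufficiently large multiples of a polarization \cite{CH20}. These results do not cover base points that impose dependent conditions in degree $\gamma$.

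\medskip
We have two goals. The first is a square matrix for every parametrized surface, with no condition on syzygies. The second is to keep it as small as in the absence of base points. Our main result is the following.

\begin{thm}\label{thm:main}
The base points of $\phi$ are arbitrary in {\rm i)}, {\rm ii)} and {\rm iv)}.
\begin{itemize}
\item[i)] Let $\Xr$ be $\PP^2$ or $\PP^1\times\PP^1$. There is a square representation of rank $2s$ for every integer $s$ with
\begin{equation}\label{eq:s}
sd\geqslant\tfrac89e+2\kappa+4 .
\end{equation}
If $s=1$, it can be chosen skew-symmetric, with Pfaffian $H^{\deg(\phi)}$.
\item[ii)] For these $\Xr$ there is a square representation of size less than $2\gamma^2+4\kappa+8$. If $\gamma^2\geqslant36(\kappa+2)$, there is one of size at most $2\gamma^2$. On $\PP^2$ this condition means $\gamma\geqslant38$.
\item[iii)] If $\Xr=\PP^2$, $\gamma\geqslant2$ and there are no base points, every square representation has size at least $2\gamma^2$.
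\item[iv)] For every $\Xr$ there is a square representation of size less than $6\gamma^2+5\sqrt{\gamma^2}+8$.
\end{itemize}
\end{thm}

So for surfaces both hypotheses of \cite[Theorem 1.1 iii)]{CW26} can be dropped, and quadratic syzygies are not needed. The price is the exponent $2s$. Some exponent is unavoidable for linear matrices, since the cubic surface with an $E_6$ singularity is not a $3\times3$ linear determinant \cite[\S9.3]{Dol12}. By ii) and iii), the worst-case size of a square representation of a triangular surface of degree $\gamma\geqslant38$ is exactly $2\gamma^2$.

We do not prove that $s=1$ always works; Beauville \cite{Bea18} suggested that it may for smooth rational surfaces. We do not treat positive characteristic or higher dimension. The module $J$ is obtained by general choices, and no efficient algorithm for it is claimed.

\medskip
Section \ref{sec:pre} reduces the problem to the vanishing of the cohomology of a vector bundle. In Section \ref{sec:local} we construct, in every even rank, a bundle whose number of sections exceeds the expected number by less than $\frac29e+1$. It is essential that this bound does not depend on the rank. In Section \ref{sec:remove} we remove the excess sections by deformation. Section \ref{sec:size} deduces the bounds on the size, and Section \ref{sec:ex} gives examples.

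\section{Preliminaries}\label{sec:pre}

\subsection{Matrices from vector bundles}
Let $\pi:Y\to\Xr$ be a birational morphism from a smooth projective surface such that $\psi=\phi\circ\pi$ is a morphism. Let $M$ be the pullback of a plane and $K=K_Y$. Then $M^2=d$. The next lemma adapts the standard correspondence of \cite{Bea00,ES03}.

\begin{lem}\label{lem:matrix}
Let $F$ be a vector bundle of rank $r$ on $Y$ such that $F$ and $F(-M)$ have no cohomology. Then $\phi$ has a square representation of rank $r$. If $r=2$ and $c_1(F)=K+M$, it can be chosen skew-symmetric.
\end{lem}
\begin{proof}
Choose coordinates with $(0:0:0:1)\notin\Sr$. Projection from this point gives $\varpi:Y\to\PP^2$ of degree $d$. The twists of $R\varpi_*F(M)$ by $-1$ and $-2$ have no cohomology. By Beilinson's theorem this complex is a sum of shifts of $\Oc_{\PP^2}$. The higher direct images are torsion, so they vanish and $\varpi_*F(M)\simeq\Oc^{rd}$.

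Hence the $S$-module $\bigoplus_jH^0(F((j+1)M))$ is free over $k[x_0,x_1,x_2]$ on $rd$ generators of degree zero. It is presented by $x_3\,\mathrm{Id}-A$, where the matrix $A$ of multiplication by $x_3$ is linear in $x_0,x_1,x_2$. The module is annihilated by the irreducible polynomial $H$, so the determinant is a power of $H$, namely $H^{r\deg(\phi)}$.

Let $\Gc$ be obtained from $\pi_*F(M)$ by taking the reflexive hull outside $V(I)$. A fibre of $\pi$ over a point outside $V(I)$ is contracted by $\varpi$. So a section of $\Gc$ gives a section of $\Oc^{rd}$ outside a finite subset of $\PP^2$, and therefore $H^0(\Gc)=H^0(F(M))$. Embed $\Gc$ in $\Oc(\mu)^r$ for a sufficiently ample Cartier class $\mu$, and let $J\subset R^r$ be a saturated submodule with sheaf $\Gc(-\mu)$. Then $J_\mu=H^0(F(M))$, and the presentation above is $\MM_\mu$.

In the last case, the wedge product and duality for $\psi:Y\to\Sr$ give an invertible skew-symmetric form on $\psi_*F(M)$ with values in $\omega_\Sr(3)$. By \cite[Theorem B]{Bea00}, a torsion-free arithmetically Cohen--Macaulay sheaf on a hypersurface with such a form has a skew-symmetric minimal presentation.
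\end{proof}

\subsection{Resolution of the base points}
Until the end of Section \ref{sec:remove}, $\Xr$ is $\PP^2$ or $\PP^1\times\PP^1$. Resolve the base points by blowups $\pi_i:X_i\to X_{i-1}$ with centres $p_i$ and exceptional curves $E_i$, where $X_0=\Xr$ and $X_N=Y$. Pullbacks of divisors keep their names. Let $m_i$ be the multiplicity of the linear system at $p_i$, and put $M_i=\gamma-\sum_{l\leqslant i}m_lE_l$. Each $M_i$ is nef and big, $M_N=M$, and $e=\sum m_i^2$. The \emph{proximity inequalities} say that $m_i$ is at least the sum of the $m_l$ over the points $p_l$ lying on the strict transforms of $E_i$.

If $\Xr=\PP^2$, we include a last blowup at a general point $p_N$, with $m_N=0$. In both cases there is then a ruling $q:Y\to\PP^1$ whose general fibre $\Gamma$ satisfies $M\cdot\Gamma=\kappa$. A divisor is \emph{vertical} if it is supported on fibres of $q$.

\subsection{Prioritary sheaves}
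A torsion-free sheaf $F$ on $Y$ is \emph{prioritary} if $\Ext^2(F,F(-\Gamma))=0$. For $r=2s$, let $\Pc(r,n)$ be the stack of prioritary sheaves with rank $r$, $c_1=s(K+M)$ and $\chi=n$. By Walter's theorem \cite[Proposition 2]{Wal98}, it is smooth and irreducible when nonempty. As in \cite{CH18}, we use this to pass from special sheaves to general ones.

Call $F$ \emph{balanced} if, for general $\Gamma$, the degrees of the summands of $F|_\Gamma$ differ by at most one. This is an open condition. Since $K\cdot\Gamma=-2$, a balanced sheaf satisfies
\begin{equation}\label{eq:hom}
\Hom(F',F(K+C))=0
\end{equation}
for every vertical $C$ and every $F'\subset F$ of finite colength. By Serre duality $\Ext^2(F,F(-C))=0$. In particular $F$ is prioritary.

If $F$ is locally free at $p$ and $\zeta$ is a nonzero functional on its fibre at $p$, we write $F_\zeta$ for the kernel of $\zeta:F\to k_p$.

\begin{lem}\label{lem:prior}
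\leavevmode
\begin{itemize}
\item[i)] Suppose that $\Pc(r,n')$ contains a balanced sheaf with $h^0\leqslant n'+a$, where $a\geqslant0$. For $0\leqslant n\leqslant n'$, a general member of $\Pc(r,n)$ is a balanced vector bundle with $h^0\leqslant n+a$.
\item[ii)] Let $D$ be a divisor, and suppose that $F\in\Pc(r,n)$ minimizes $h^0(F(-D))$. Put $G=F(-D)$ and let $\sigma\in H^0(G)$. Then composition with $\sigma$ is the zero map $\Ext^1(G,G)\to H^1(G)$. For every extension $0\to\Oc(K)\to\Ec\to G\to0$, the map $\sigma:\Oc(K)\to G(K)$ extends to $\Ec$.
\end{itemize}
\end{lem}
\begin{proof}
Passing to a general $F_\zeta$ lowers $\chi$ by one, and lowers $h^0$ by one unless it is zero. A general deformation of a balanced sheaf is locally free: torsion-free modules of rank at least two on a smooth surface germ deform to free ones, and local deformations globalize because $H^2(\sEnd F)=0$. This proves i).

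In ii), $h^0$ is constant near $F$ on a smooth stack. Thus $\sigma$ extends along every first-order deformation, which is the first claim. By Serre duality $\sigma\circ\tau=0$ in $\Ext^1(G,G(K))$ for every $\tau\in\Ext^1(G,\Oc(K))$. This is the second claim.
\end{proof}

We also use Hopf's lemma. If $G$ is a vector bundle with a nonzero section and $D$ is effective, the image of $H^0(\Oc(D))\otimes H^0(G)\to H^0(G(D))$ has dimension at least
\begin{equation}\label{eq:hopf}
h^0(\Oc(D))+h^0(G)-1 .
\end{equation}

\subsection{A consequence of Bogomolov's inequality}
Let $\omega$ be a numerically nontrivial nef class on a smooth projective surface. An $\omega$-slope semistable torsion-free sheaf satisfies $\ch_2\leqslant c_1^2/(2\rank)$; this follows from \cite[Theorem 7.3.3]{HL10}. If its $\omega$-degree is zero, the Hodge index theorem gives $\ch_2\leqslant0$. The next argument is modelled on wall-crossing for Bridgeland stability \cite{Bri08}.

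\begin{lem}\label{lem:bog}
Let $A$ and $L$ be nef divisors on a smooth projective surface, with $A\not\equiv0$ and $L^2>0$. Let $\alpha:\Ac\to\Oc(L)$ be a map from a torsion-free sheaf. Suppose that all torsion-free quotients of $\Ac$ have $A$-degree $\geqslant0$, and all subsheaves of $\ker\alpha$ have $A$-degree $\leqslant0$. Then $\ch_2(\Ac)\leqslant L^2/2$.
\end{lem}
\begin{proof}
We use induction on the rank, the case $\Ac=0$ being trivial. Let $x_0$ be the largest $x\in[0,1]$ such that both hypotheses hold for $\omega_x=(1-x)A+xL$.

Suppose $x_0=1$. The Harder--Narasimhan factors of $\Ac$ for $L$ have degrees $\delta_i\geqslant0$, and $\sum\delta_i\leqslant L^2$ because $\ker\alpha$ has degree $\leqslant0$. The Bogomolov and Hodge inequalities give $\ch_2(\Ac)\leqslant\sum\delta_i^2/(2L^2)\leqslant L^2/2$.

Suppose $x_0<1$. The $L$-degrees of quotients of $\Ac$ are bounded below, and those of subsheaves of $\ker\alpha$ are bounded above. So the sheaves violating a hypothesis for some $x\leqslant(1+x_0)/2$ have only finitely many pairs of degrees. It follows that $x_0$ is rational, and that some nonzero torsion-free quotient of $\Ac$, or some nonzero saturated subsheaf of $\ker\alpha$, has $\omega_{x_0}$-degree zero. This sheaf is semistable, so it has $\ch_2\leqslant0$. Replace $\Ac$ by the kernel of the quotient, or by the quotient by the subsheaf. This lowers the rank, does not lower $\ch_2$, and preserves both hypotheses for $\omega_{x_0}$. Induction applies with a multiple of $\omega_{x_0}$ in place of $A$.
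\end{proof}

\section{Local modifications and bundles with few excess sections}\label{sec:local}
This section proves the following estimate.

\begin{thm}\label{thm:excess}
For every $r=2s\geqslant2$ there is a balanced vector bundle $F$ on $Y$ of rank $r$ with $c_1(F)=s(K+M)$ and
$$\chi(F)\geqslant\tfrac18rd-\tfrac34,\qquad h^0(F)\leqslant\chi(F)+\tfrac29e+\tfrac34 .$$
If $8$ divides $r$, then $\chi(F)\geqslant rd/8$.
\end{thm}

\subsection{Construction}
Put $t=\lfloor r/8\rfloor$ and $\theta=r/8-t\leqslant3/4$. On $\PP^2$ set
$$V=\begin{cases}\Oc(c-1)^s\oplus\Oc(c-2)^s&\text{if }\gamma=2c,\\ \Oc(c)^t\oplus\Oc(c-1)^{r-2t}\oplus\Oc(c-2)^t&\text{if }\gamma=2c+1.\end{cases}$$
On $\PP^1\times\PP^1$ put $c_i^+=\lfloor(\gamma_i-1)/2\rfloor$, $c_i^-=\lfloor(\gamma_i-2)/2\rfloor$ and
$$V=\bigl(\Oc(c_1^+,c_2^+)\oplus\Oc(c_1^-,c_2^-)\bigr)^{\lfloor s/2\rfloor}\oplus\bigl(\Oc(c_1^+,c_2^-)\oplus\Oc(c_1^-,c_2^+)\bigr)^{\lceil s/2\rceil}.$$
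Then $c_1(V)=s(K_\Xr+\gamma)$ and $\chi(V)=r\gamma^2/8-\varepsilon$. Here $\varepsilon=\theta$ on $\PP^2$ with $\gamma$ odd, $\varepsilon=1/2$ on $\PP^1\times\PP^1$ with $\gamma_1,\gamma_2,s$ odd, and $\varepsilon=0$ otherwise.

Starting from $V_0=V$, we build bundles $V_i$ on $X_i$. Choose a frame of $V_{i-1}$ at $p_i$. Let $V_i$ agree with $V_{i-1}$ outside $E_i$, and let it be $\bigoplus_{l=1}^r\Oc(-w_lE_i)$ in this frame near $E_i$. The weights are given in the table. Its last column is $\sum w_l(w_l+1)/2$.
$$\begin{array}{c|c|c}
m_i&\text{weights }w_l&\chi(V_{i-1})-\chi(V_i)\\\hline
2j&j-1,\ j\text{ with multiplicities }s,\ s&rm_i^2/8\\
2j+1\geqslant3&j-1,\ j,\ j+1\text{ with multiplicities }t,\ r-2t,\ t&rm_i^2/8-\theta\\
1&\text{all }0&0
\end{array}$$
The bundle $V_i$ depends only on the frame modulo $\mf_{p_i}^2$. So the bundles $V_i$ form a family over an irreducible variety $T_i$, where $T_0$ is a point and $T_i\to T_{i-1}$ is the bundle of frames modulo $\mf_{p_i}^2$.

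The weights add up to $s(m_i-1)$. Hence $c_1(V_N)=s(K+M)$, and the table gives $\chi(V_N)\geqslant rd/8-\varepsilon$. A general $V_N$ is balanced. This is clear on $\PP^1\times\PP^1$. On $\PP^2$ we have $m_N=0$, and we get a balanced member by giving the weight $-1$ at $p_N$ to the $s$ summands of $V$ of lowest degree.

\subsection{An invariant of ideals}
To divide $M_i$ by two we pass to covers $\nu_i:Z_i\to X_i$, with $Z_i$ smooth and projective and with divisors $L_i$ such that $2L_i=\nu_i^*M_i$.

Let $\nu_0$ be the map that squares the homogeneous coordinates of $\Xr$. For $\PP^2$ we also blow up a general point of its source. Then $\deg\nu_0=4$, $L_0=\gamma$, and there is a ruling $q_0:Z_0\to\PP^1$. Away from the image of this general point, each $\nu_i$ will be finite and, in formal coordinates, will extract square roots of the equations of the components of a simple normal crossing divisor $\Delta_i$.

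Suppose $\nu_{i-1}$ is constructed. If $p_i$ is not a node of $\Delta_{i-1}$, take a general curve through $p_i$ in twice a very ample class. Its preimage is smooth. Pass to the double cover branched along this preimage, and add the curve to $\Delta_{i-1}$. After at most two such steps we get $\nu':Z'\to X_{i-1}$ which has the form $(y_1,y_2)\mapsto(y_1^2,y_2^2)$ at each of the $\deg(\nu')/4$ points over $p_i$. Let $\beta:Z_i\to Z'$ blow up these points, with exceptional divisor $\tilde E$. Then $\nu'$ lifts to a cover $\nu_i:Z_i\to X_i$ of the required form, and $\nu_i^*E_i=2\tilde E$. Put $L_i=L_{i-1}-m_i\tilde E$.

Call $\alpha:\Ac\to\Oc_{Z_i}(L_i)$ \emph{admissible} if $\Ac$ is torsion-free and both $\Ac$ and $(\ker\alpha)^\vee$ are globally generated on a general fibre of $Z_i\to\PP^1$. This property is preserved by the double covers above and by changes along finitely many fibres. For an ideal sheaf $\bfr$ of finite colength on $X_i$, set
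$$\Phi_i(\bfr)=\frac1{\deg\nu_i}\sup\bigl\{\ch_2(\Ac)\mid\alpha\text{ admissible},\ \alpha(\Ac)\subset\bfr\cdot\Oc_{Z_i}(L_i)\bigr\}.$$
Lemma \ref{lem:bog}, with $A$ the fibre class, gives
\begin{equation}\label{eq:Phi}
\Phi_i(\bfr)\leqslant M_i^2/8 .
\end{equation}

\begin{lem}\label{lem:base}
If $V(\bfr)\subset V(I)$, then $h^0(\bfr V)\leqslant r\Phi_0(\bfr)$.
\end{lem}
\begin{proof}
Let $h$ be the class of a line on the source of $\nu_0$ if $\Xr=\PP^2$, and the class $(1,1)$ otherwise. Let $\Uc=\bigoplus\Oc(n_l)$ be the sum of the summands of nonnegative degree of $q_{0*}(\bfr\cdot\Oc(L_0-h))$. Consider
$$\alpha:\Ac=q_0^*\Uc\otimes\Oc(h)\longrightarrow\bfr\cdot\Oc(L_0).$$
On a general fibre $\Ac$ is a sum of copies of $\Oc(1)$, and $\alpha(-1)$ is injective on sections. So the summands of the kernel have degrees $\leqslant0$, and $\alpha$ is admissible.

On $\PP^1\times\PP^1$ we have $\ch_2(\Ac)=\sum(n_l+1)=h^0(\bfr\cdot\Oc(L_0-h))$. Pushing forward by the squaring map gives
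$$4\Phi_0(\bfr)\geqslant\sum_{\pm,\pm}h^0\bigl(\bfr(c_1^\pm,c_2^\pm)\bigr).$$
On $\PP^2$ we have $2\ch_2(\Ac)=\sum(2n_l+1)=h^0(\Uc)+h^0(\Uc(-1))$. This equals $h^0(\bfr\cdot\Oc((\gamma-1)h))+h^0(\bfr\cdot\Oc((\gamma-2)h))$. The direct image of $\Oc(\gamma-1)\oplus\Oc(\gamma-2)$ under squaring is the bundle $V$ for $r=8$. So the lemma holds for $r=8$.

This proves the lemma whenever $\varepsilon=0$. In the remaining cases, rounding the multiplicities in $V$ does not increase $h^0(\bfr V)$. Indeed, two general lines, respectively two general fibres of the two rulings, give Koszul sequences
$$0\to\bfr(c-2)\to\bfr(c-1)^2\to\bfr(c),$$
$$0\to\bfr(c_1^-,c_2^-)\to\bfr(c_1^+,c_2^-)\oplus\bfr(c_1^-,c_2^+)\to\bfr(c_1^+,c_2^+).$$
In each, $h^0$ of the middle term is at most the sum of $h^0$ of the outer terms.
\end{proof}

Now fix $i\geqslant1$ and an ideal $\bfr$ of finite colength on $X_i$. For $w\geqslant-1$ put $\cf_w=\pi_{i*}(\bfr(-wE_i))$. These are ideals on $X_{i-1}$, and $\mf_{p_i}\cf_w\subset\cf_{w+1}\subset\cf_w$.

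\begin{lem}\label{lem:step}
Let $\af$ be an ideal of finite colength on $X_{i-1}$ that agrees with $\bfr$ outside $p_i$, and put $\lambda_w=\length\af/(\af\cap\cf_w)$. Then
$$\Phi_{i-1}(\af)-\Phi_i(\bfr)\leqslant\begin{cases}(\lambda_{j-1}+\lambda_j)/2&\text{if }m_i=2j,\\(\lambda_{j-1}+6\lambda_j+\lambda_{j+1})/8&\text{if }m_i=2j+1.\end{cases}$$
\end{lem}
\begin{proof}
Write $m=m_i$. Take an admissible map for $\af$, and let $\Ac\to\af\cdot\Oc_{Z'}(L_{i-1})$ be its pullback to $Z'$. Put $\df_w=\beta_*(\bfr\cdot\Oc_{Z_i}(-w\tilde E))$. Let $\Ac_w\subset\Ac$ be the preimage of $\df_w(L_{i-1})$, and let $\ell_w$ be its colength. The sheaf $\Ac'=\beta^*\Ac_m/\text{torsion}$ has an admissible map to $\bfr\cdot\Oc(L_i)$.

Locally over $Z'$, the sheaf $\Ac'$ is a quotient of a free sheaf. Hence $R^1\beta_*$ vanishes on $\Ac'$ and on $\Ac'(\tilde E)$. We have $\beta_*\Ac'\supset\Ac_m$. The ideal of the centre of $\beta$ multiplies $\Ac_{m-1}$ into $\Ac_m$, so also $\beta_*(\Ac'(\tilde E))\supset\Ac_{m-1}$. Since $K_{Z_i}=K_{Z'}+\tilde E$, Riemann--Roch gives
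$$2\ch_2(\Ac)-2\ch_2(\Ac')=2\chi(\Ac)-\chi(\Ac')-\chi(\Ac'(\tilde E))\leqslant\ell_m+\ell_{m-1}.$$

At each point over $p_i$, the completed local ring is free over that of $p_i$, with basis $y_1^{n_1}y_2^{n_2}$ for $n_1,n_2\in\{0,1\}$. Moreover $y_1^{n_1}y_2^{n_2}\cf_l\subset\df_w$ when $2l+n_1+n_2\geqslant w$. Therefore
$$\ell_w\leqslant\frac{\deg\nu'}4\sum_{n_1,n_2\in\{0,1\}}\lambda_{\lceil(w-n_1-n_2)/2\rceil}.$$
The sums for $w=m$ and $w=m-1$ add up to $4\lambda_{j-1}+4\lambda_j$ if $m=2j$, and to $\lambda_{j-1}+6\lambda_j+\lambda_{j+1}$ if $m=2j+1$. Divide by $2\deg\nu'$.
\end{proof}

\subsection{Counting sections}
We group sections by the ideals that their components generate. The number of parameters for these ideals is bounded independently of $r$. The idea comes from the counts of Schofield \cite{Sch92} and Crawley-Boevey \cite{CB96} for representations of quivers.

Put $a_i=\lfloor2m_i/3\rfloor$. All weights at $p_i$ are at most $a_i$. Let $\jf_i$ be the direct image of $\Oc_Y(-\sum_{l>i}a_lE_l)$ on $X_i$. Thus $\jf_N=\Oc_Y$ and $\jf_{i-1}=\pi_{i*}(\jf_i(-a_iE_i))$.

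\begin{lem}\label{lem:colength}
If $\bfr\supset\jf_i$ and $0\leqslant w\leqslant a_i$, then $\cf_w\supset\jf_{i-1}$ and $\dim_k\cf_{w-1}/\cf_w\leqslant a_i$.
\end{lem}
\begin{proof}
The inclusion is immediate. The numbers $a_l$ satisfy the proximity inequalities because the $m_l$ do. So they are the multiplicities of a curve germ \cite[\S4.2]{CA00}, and the stalk of $\jf_{i-1}$ at $p_i$ contains an element $g$ of order exactly $a_i$. By the Hilbert--Burch theorem, an ideal of finite colength and order $o$ has at most $o+1$ minimal generators. Since $\mf_{p_i}$ kills $\cf_{w-1}/\cf_w$, this suffices if $\cf_{w-1}$ has order less than $a_i$. Otherwise its order is $a_i$, and $g$ is a minimal generator which lies in $\cf_w$.
\end{proof}

Define
$$\delta_i(\bfr)=\dim\{(x,v)\mid x\in T_i,\ v\in H^0(\bfr V_{i,x})\}-\dim T_i-\chi(V_i).$$

\begin{prop}\label{prop:count}
For every ideal $\bfr\supset\jf_i$ we have
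$$\delta_i(\bfr)\leqslant r\bigl(\Phi_i(\bfr)-M_i^2/8\bigr)+\varepsilon+\tfrac12\sum_{l\leqslant i}a_l^2 .$$
\end{prop}
\begin{proof}
The case $i=0$ is Lemma \ref{lem:base}. Let $i\geqslant1$, and write $m=m_i$, $a=a_i$. Note that $M_{i-1}^2=M_i^2+m^2$.

If $m=1$, then $\delta_i(\bfr)=\delta_{i-1}(\cf_0)$. The ideal $\cf_0\supset\jf_{i-1}$ is trivial at $p_i$, so $\dim\cf_0/\cf_1\leqslant1$. Lemma \ref{lem:step} gives $\Phi_{i-1}(\cf_0)\leqslant\Phi_i(\bfr)+1/8$, and the claim follows.

Let $m\neq1$. A section of $\bfr V_i$ is a section $v$ of $\cf_{j-1}V_{i-1}$ whose components in the chosen frame satisfy $v_l\in\cf_{w_l}$ at $p_i$. Attach to it the ideal $\af$ which is $\bfr$ outside $p_i$ and is $(v_1,\dots,v_r)+\cf_{\lceil m/2\rceil}$ at $p_i$. It does not depend on the frame, and $\jf_{i-1}\subset\af\subset\cf_{j-1}$.

Fix $V_{i-1}$ and $v$. The frames form an open subset of $\Hom(V_{i-1},(\Oc/\mf_{p_i}^2)^r)$. Evaluation at $v$ is a surjective linear map from this space to $\bigoplus_l\af/(\af\cap\cf_{w_l})$. So the frames for which $v$ is a section of $\bfr V_i$ have codimension $\sum_l\lambda_{w_l}$, if there are any. Now stratify by the numbers $\lambda_w$. If the ideals $\af$ in a stratum form a family of dimension $\rho$, the stratum contributes to $\delta_i(\bfr)$ at most
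\begin{equation}\label{eq:stratum}
\max_\af\delta_{i-1}(\af)+\rho-\sum_l\lambda_{w_l}+\chi(V_{i-1})-\chi(V_i).
\end{equation}

Suppose $m=2j$, and put $u=\lambda_j$. Then $\lambda_{j-1}=0$ and $\sum\lambda_{w_l}=su$. The ideal $\af$ is given by a $u$-dimensional subspace of $\cf_{j-1}/\cf_j$, so $\rho\leqslant a^2/4$. Lemma \ref{lem:step} gives $r\Phi_{i-1}(\af)\leqslant r\Phi_i(\bfr)+su$. The claim follows from \eqref{eq:stratum} and induction.

Suppose $m=2j+1\geqslant3$. Let $U$ be the image of $\af$ in $\cf_{j-1}/\cf_j$, and let $U'=(\af\cap\cf_j)/\cf_{j+1}$. Denote their dimensions by $u$ and $u'$. Then $(\lambda_{j-1},\lambda_j,\lambda_{j+1})=(0,u,u+u')$. Let $y$ be a general local parameter at $p_i$. Its strict transform avoids $V(\bfr)$ near $E_i$, so multiplication by $y$ embeds $\cf_{j-1}/\cf_j$ in $\cf_j/\cf_{j+1}$. To specify $\af$ one chooses $U$, then $U'\supset yU$, and then a lifting of $U$ modulo $U'$. Hence
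$$\rho\leqslant u(a-u)+(u'-u)(a-u')+u(a-u')=u(a-u)+u'(a-u').$$
We have $\sum\lambda_{w_l}=ru+t(u'-u)$, while Lemma \ref{lem:step} gives
$$r\Phi_{i-1}(\af)\leqslant r\Phi_i(\bfr)+ru+\tfrac r8(u'-u).$$
By \eqref{eq:stratum}, the error term therefore grows by at most
$$u(a-u)+u'(a-u')+\theta(u'-u)-\theta\leqslant\frac{(a-\theta)^2+(a+\theta)^2}4-\theta\leqslant\frac{a^2}2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Let $F$ be a general $V_N$. By Proposition \ref{prop:count} and \eqref{eq:Phi},
$$h^0(F)-\chi(F)\leqslant\delta_N(\Oc_Y)\leqslant\varepsilon+\tfrac12\sum a_i^2\leqslant\varepsilon+\tfrac29e .$$
The other properties were shown in the construction, since $\varepsilon\leqslant3/4$ and $\varepsilon=0$ when $8\mid r$.
\end{proof}

\section{Removing the excess sections}\label{sec:remove}
Fix $r=2s$ with $s$ as in \eqref{eq:s}.

\begin{thm}\label{thm:vanish}
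A general $F\in\Pc(r,0)$ is a vector bundle such that $F$ and $F(-M)$ have no cohomology.
\end{thm}

The conclusion is an open condition, so we may enlarge $k$ and assume that it is uncountable. Put
$$a=\lfloor\tfrac29e+\tfrac34\rfloor,\qquad b=\lfloor\tfrac12(\kappa-1)\rfloor,\qquad n_*=a+b .$$
Then $n_*\leqslant rd/8-3/4$ by \eqref{eq:s}. For $0\leqslant n\leqslant n_*$, choose a very general $F_n\in\Pc(r,n)$. By Theorem \ref{thm:excess} and Lemma \ref{lem:prior} i), it is a balanced vector bundle and
\begin{equation}\label{eq:excess}
h^0(F_n)\leqslant n+a .
\end{equation}
We may assume that $F_n$ minimizes $h^0(F(-D))$ and $h^1(F(-D)|_C)$ on $\Pc(r,n)$, for every divisor class $D$ and every effective $C$ supported on the reducible fibres of $q$. These are countably many conditions.

The plan is to show that passing from $F_{n+1}$ to $F_n$ removes two sections as long as an excess remains, with at most $b$ exceptions. The exceptions come from sections that vanish along curves.

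\subsection{Sections vanishing along curves}
If $D$ is effective and $H^0(F_n(-D))\neq0$, put
$$w_n(D)=h^0(F_n(-D))+h^0(\Oc(D))-1 .$$
By \eqref{eq:hopf}, $w_n(D)\leqslant h^0(F_n)$.

\begin{lem}\label{lem:saturate}
If $w_n(D)$ is defined, there is an effective $P$, possibly zero, such that $F_n(-D-P)$ has a section with finite zero set and $w_n(D+P)\geqslant w_n(D)$.
\end{lem}
\begin{proof}
Consider the countably many effective classes $P$ for which $F_n(-D-P)$ has a section with finite zero set. The images of the maps
$$|P|\times\PP H^0(F_n(-D-P))\to\PP H^0(F_n(-D))$$
are closed and cover the target, so one of the maps is surjective. For this $P$ we get $h^0(\Oc(P))+h^0(F_n(-D-P))-1\geqslant h^0(F_n(-D))$. Now apply \eqref{eq:hopf} to $\Oc(D)$ and $\Oc(P)$.
\end{proof}

\begin{lem}\label{lem:H1}
If $w_n(D)>n$, then $H^1(F_n(-D))\neq0$.
\end{lem}
\begin{proof}
Suppose that $H^1(F_n(-D))=0$, and let $c$ be a multiple of $4$. All sections of $F_n^{\oplus c}(-D)$ then extend in families. The rank of multiplication by $H^0(\Oc(D))$ is lower semicontinuous. By \eqref{eq:hopf}, a general $F\in\Pc(cr,cn)$ therefore has $h^0(F)\geqslant c\,w_n(D)\geqslant cn+c$. But $cn\leqslant crd/8$, so Theorem \ref{thm:excess} in rank $cr$ and Lemma \ref{lem:prior} i) give $h^0(F)\leqslant cn+a$. This is impossible for $c>a$.
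\end{proof}

\begin{lem}\label{lem:vertical}
Let $n<n_*$, and suppose that $F_n(-D)$ has a section $\sigma$ with finite zero set. Then $H^1(F_{n+1}(-D)|_C)=0$ for every effective $C$ supported on the reducible fibres.
\end{lem}
\begin{proof}
Consider
$$H^1(\sEnd F_n)\longrightarrow H^1(\sEnd F_n|_C)\xrightarrow{\ \sigma\ }H^1(F_n(-D)|_C).$$
The first map is onto by \eqref{eq:hom}. So is the second, since the map of sheaves on the curve $C$ has a cokernel of finite length. The composite factors through $H^1(F_n(-D))$ and is zero by Lemma \ref{lem:prior} ii). Thus $H^1(F_n(-D)|_C)=0$.

Restriction from $\Pc(r,n+1)$ to the smooth stack of bundles on $C$ is smooth at $F_{n+1}$, again by \eqref{eq:hom}. Its image therefore contains an open neighbourhood $\Omega$ of $F_{n+1}|_C$. The members of $\Pc(r,n)$ with restriction in $\Omega$ form an open substack. It contains $(F_{n+1})_\zeta$ for $\zeta$ at a point outside $C$. By irreducibility it contains a sheaf $F$ with $H^1(F(-D)|_C)=0$. Hence some member of $\Pc(r,n+1)$ has this property, and so does $F_{n+1}$.
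\end{proof}

\subsection{The main step}

\begin{prop}\label{prop:drop}
Let $n<n_*$ and $G=F_{n+1}(-D)$. Assume that
\begin{itemize}
\item[i)] $F_n(-D)$ has a section with finite zero set;
\item[ii)] $h^0(G)=h^0(F_n(-D))+1$;
\item[iii)] $G$ has a nonzero section whose divisor of zeros is vertical, possibly zero.
\end{itemize}
Then $H^1(G)=0$.
\end{prop}
\begin{proof}
By Serre duality we must show that every extension
$$\tau:\quad0\to\Oc(K)\to\Ec\xrightarrow{\pr}G\to0$$
splits. Let $\sigma$ be any section as in iii), and let $W_\sigma$ be the open set where it does not vanish. By Lemma \ref{lem:prior} ii), $\sigma$ extends to $\eta:\Ec\to G(K)$. On $W_\sigma$ this induces a map $\bar\eta:G\to(G/\sigma)(K)$. We claim that
\begin{equation}\label{eq:scalar}
\bar\eta\text{ is the projection }G\to G/\sigma\text{ multiplied by some }\omega\in H^0(W_\sigma,\Oc(K)).
\end{equation}
It is enough to check this at a general point $p$.

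\smallskip
\emph{Case 1: the sections of $G$ generate a subsheaf of rank at least two.} Let $\zeta$ be a general functional at $p$ with $\zeta(\sigma(p))=0$. Some other section is not killed by $\zeta$, so $h^0(G_\zeta)=h^0(G)-1$. By ii) this is the minimal value on $\Pc(r,n)$. Hence Lemma \ref{lem:prior} ii) applies to $\sigma\in H^0(G_\zeta)$, and gives an extension $\pr^{-1}(G_\zeta)\to G_\zeta(K)$ of $\sigma$. It differs from $\eta$ by an element of $\Hom(G_\zeta,G(K))$, which is zero by \eqref{eq:hom}. So $\zeta\circ\bar\eta(p)$ vanishes on $\ker\zeta$, and is a multiple of $\zeta$. This holds for a general functional on $G/\sigma$ at $p$, and hence for all of them. The multiple is then independent of $\zeta$, which proves \eqref{eq:scalar}.

\smallskip
\emph{Case 2: the sections generate a subsheaf of rank one.} By iii) its saturation is $\Oc(P)$ with $P$ vertical. So the sections also generate a subsheaf of rank one of $q_*G$. Put $j=h^0(G)-1\geqslant1$. Then $q_*G(-j\Gamma)=\Oc\oplus\Wc$, where all summands of $\Wc$ have degree $\leqslant-2$. The section of $G(-j\Gamma)$ defines a map
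$$q_*\sEnd G\to q_*G(-j\Gamma)\to\Wc .$$
It is zero on $H^1$, by Lemma \ref{lem:prior} ii) and the Leray sequence. As $\Wc^\vee(-2)$ is globally generated, Serre duality on $\PP^1$ shows that the map itself is zero.

Thus $\End(G|_\Gamma)\cdot\sigma=k\sigma$ on a general fibre. Write $G|_\Gamma=\Oc(c)^l\oplus\Oc(c-1)^{r-l}$ with $l\geqslant1$. The equality forces $\sigma$ to have no component in $\Oc(c-1)^{r-l}$, and it forces $l=1$. Since $\sigma$ has no zeros on $\Gamma$, we get $c=0$. Hence $(G/\sigma)(K)|_\Gamma=\Oc(-3)^{r-1}$, so $\bar\eta=0$ and \eqref{eq:scalar} holds.

\smallskip
By \eqref{eq:scalar} we can write $\eta-\omega\cdot\pr=\sigma\cdot\rho_\sigma$ on $W_\sigma$, where $\rho_\sigma:\Ec\to\Oc(K)$ is a retraction. If $\sigma'$ also satisfies iii), then $\rho_\sigma-\rho_{\sigma'}$ gives a map $G\to\Oc(K+C')$ with $C'$ vertical. Its product with $\sigma$ is zero by \eqref{eq:hom}, so $\rho_\sigma=\rho_{\sigma'}$.

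A general section satisfies iii), because having no zeros on a given fibre is an open condition. So $\tau$ splits outside the common zero set of all sections of $G$. The curves in this set are vertical. None is an irreducible fibre, since $h^0(G(-\Gamma))<h^0(G)$ by \eqref{eq:hopf}. The retraction therefore extends to $\Ec\to\Oc(K+C)$, with $C$ effective and supported on the reducible fibres. This means that the functional $\tau$ on $H^1(G)$ vanishes on the image of $H^1(G(-C))$. By Lemma \ref{lem:vertical} that image is all of $H^1(G)$. Hence $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Suppose that $H^0(F_0)\neq0$. We construct effective divisors $D_n$, for $0\leqslant n\leqslant n_*$, such that $F_n(-D_n)$ has a section with finite zero set and
\begin{equation}\label{eq:induction}
w_n(D_n)\geqslant n+1,\qquad w_n(D_n)+D_n\cdot\Gamma\geqslant2n+1 .
\end{equation}
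Lemma \ref{lem:saturate} with $D=0$ gives $D_0$. Suppose that $D=D_n$ is given and $n<n_*$. For every $\zeta$ we have $h^0((F_{n+1})_\zeta(-D))\geqslant h^0(F_n(-D))>0$ by minimality. Taking $\zeta$ general gives $w_{n+1}(D)\geqslant w_n(D)+1$.

Let $D_{n+1}=D+P$ be given by Lemma \ref{lem:saturate} for $F_{n+1}$. Then \eqref{eq:induction} holds for $n+1$, unless $w_{n+1}(D)=w_n(D)+1$ and $P\cdot\Gamma=0$. In that case Proposition \ref{prop:drop} gives $H^1(F_{n+1}(-D))=0$. This contradicts Lemma \ref{lem:H1}, because $w_{n+1}(D)\geqslant n+2$. So the construction continues up to $n_*$.

The bundle $F_n|_\Gamma$ is balanced of slope $(\kappa-2)/2$, so its summands have degree at most $b$. Hence $D_n\cdot\Gamma\leqslant b$, and
$$h^0(F_{n_*})\geqslant w_{n_*}(D_{n_*})\geqslant2n_*+1-b=n_*+a+1 .$$
This contradicts \eqref{eq:excess}. Therefore $H^0(F_0)=0$.

Finally, $F\mapsto F^\dagger=F^\vee(K+M)$ is an involution on the balanced bundles in $\Pc(r,0)$. By irreducibility, a general $F$ has $H^0(F)=H^0(F^\dagger)=0$. Then $H^2(F)^*=H^0(F^\dagger(-M))=0$, and $H^1(F)=0$ since $\chi(F)=0$. In the same way $F^\dagger$ has no cohomology. By Serre duality, neither has $F(-M)$.
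\end{proof}

\section{Sizes of the matrices}\label{sec:size}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part i) follows from Theorem \ref{thm:vanish} and Lemma \ref{lem:matrix}.

For ii), take the least $s$ satisfying \eqref{eq:s}. The size is
$$2sd<2d+\tfrac{16}9e+4\kappa+8=2\gamma^2-\tfrac29e+4\kappa+8 .$$
Assume $\gamma^2\geqslant36(\kappa+2)$. If $s=1$, the size is $2d\leqslant2\gamma^2$. If $s\geqslant2$, then $\gamma^2=d+e<\frac{17}9e+2\kappa+4$. This gives $e>18(\kappa+2)$, so the size is less than $2\gamma^2$.

For iii), we have $d=\gamma^2$, so it suffices to exclude rank one. Without base points a coefficient module of rank one is a principal ideal, and we may take $J=R$. Choose coordinates with $(0:0:0:1)\notin\Sr$. A square representation is invertible at this point, so every nonzero moving plane of degree $\mu$ involves $x_3$. The multiples of $f_1x_0-f_0x_1$ do not, so $\mu<\gamma$. The matrix then has at most $\gamma(\gamma+1)/2<\gamma^2$ rows, a contradiction.

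For iv), restrict $\phi$ to the torus and let $P$ be the convex hull of the exponents of the $f_i$. As $\gamma$ is nef, $2\area(P)\leqslant\gamma^2$. Put $Q=P-P$, with polar body $Q^\circ$. In the plane the successive minima $l_1,l_2$ of $Q^\circ$ are attained by a lattice basis, and they are the widths of $P$ in these two directions. We use three classical inequalities: $l_1l_2\area(Q^\circ)\leqslant4$ (Minkowski), $\area(Q)\area(Q^\circ)\geqslant8$ (Mahler), and $\area(Q)\leqslant6\area(P)$ (Rogers--Shephard). They give $l_1l_2\leqslant\frac32\gamma^2$.

After a monomial change of coordinates, $\phi$ is thus a tensor product parametrization of bidegree at most $(l_1,l_2)$. Theorem \ref{thm:vanish} and the estimate in ii) give a bundle with
$$rd<4l_1l_2+4\min(l_1,l_2)+8\leqslant6\gamma^2+5\sqrt{\gamma^2}+8 .$$
Pull it back to a smooth model that also dominates $\Xr$, and apply Lemma \ref{lem:matrix}.
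\end{proof}

\begin{rmk}
The columns can also be read as ordinary moving planes in the sense of \cite{SC95}. Choose $\nu$ with $\dim R_\nu\geqslant rd$. For a nonzero $g\in J_\mu$, the condition $c\cdot g=0$ on $c\in R_\nu^r$ has codimension at least $\dim R_\nu$. So a general $c$ defines an injection $J_\mu\to R_{\mu+\nu}$. Then $\MM_\mu$ is the coefficient matrix of the scalar moving planes $c\cdot L_i$ with respect to the linearly independent polynomials $c\cdot b_i$.
\end{rmk}

\section{Examples}\label{sec:ex}

\begin{ex}
Consider a triangular or tensor product surface with $\gamma^2\geqslant36(\kappa+2)$. If $e\leqslant\gamma^2/2$, then
$$d\geqslant\tfrac49\gamma^2+\tfrac1{18}\gamma^2\geqslant\tfrac89e+2\kappa+4 .$$
So $H^{\deg(\phi)}$ is the Pfaffian of a $2d\times2d$ matrix of moving planes whenever the base points absorb at most half of $\gamma^2$. More generally, if $d\geqslant\gamma^2/c$, Theorem \ref{thm:main} ii) gives a square representation of rank at most $2c$, however large the multiplicities are.
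\end{ex}

\begin{ex}
The surface of \cite[Example 6.2]{CW26} has bidegree $(7,7)$ and two base points that are not almost complete intersections. Their multiplicities are $49$ and $28$, so $e=77$ and $d=21$. The matrices found there have sizes $68\times115$ and $26\times32$. Inequality \eqref{eq:s} holds for $s=5$, and gives a square linear matrix of size $210$. For an individual surface a rectangular matrix may thus be much smaller than ours. The optimality in Theorem \ref{thm:main} concerns the worst case among square representations.
\end{ex}

\end{document}
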